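\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A Short Proof of the $(2+\varepsilon)$-Approximation for the Maximum Duo-Preservation String Mapping Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle {#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
The Maximum Duo-Preservation String Mapping problem asks how to rearrange the letters of one string
into another while keeping as many pairs of adjacent letters as possible together and in order.
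Dudek, Gawrychowski, and Ostropolski-Nalewaja [CPM 2017] gave a $(2+\eps)$-approximation running in
$n^{O(1/\eps)}$ time, which consists of a greedy phase followed by local search.

We give a simpler proof of their theorem. There is no greedy phase, and one step of the local search
inserts up to $t$ common substrings of arbitrary length. A single counting lemma shows that
this algorithm is a $(2+2/t)$-approximation.
\end{abstract}

\section{Introduction}

One way to measure how similar two strings are, natural when they represent genomes, is to count the
blocks that must be moved to turn one into the other. In the Minimum Common String Partition problem
(MCSP), the input is a string $X$ and a permutation $Y$ of it, and $Y$ has to be assembled from as
few pieces of $X$ as possible. The problem is APX-hard~\cite{Goldstein}, and the work of Cormode
and Muthukrishnan~\cite{Cormode} gives an $O(\log n\log^{*}n)$-approximation.

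Chen et al.~\cite{Chen} proposed counting instead the pairs of adjacent letters, or duos, that are
not cut. The resulting Maximum Duo-Preservation String Mapping problem (MPSM) is also APX-hard, as
shown by Boria et al.~\cite{Boria14}, who gave a $4$-approximation. The ratio was lowered to $3.5$ by
Boria et al.~\cite{Boria16}, to $3.25$ by Brubach~\cite{Brubach16}, and to $35/12$ by Xu et
al.~\cite{XuLocal}. Dudek, Gawrychowski, and Ostropolski-Nalewaja~\cite{DGO} achieved $2+\eps$ in
$n^{O(1/\eps)}$ time, and also $2.67$ in quadratic time. Other work gave a faster
$2.67$-approximation for small alphabets~\cite{Brubach18}, a PTAS for constant
alphabets~\cite{Boria21}, and a $(1.4+\eps)$-approximation when no letter occurs more than twice in a
string~\cite{XuTwo}. For unrestricted instances we know of no ratio better than $2+\eps$, and of no
proof of this ratio other than the one in~\cite{DGO}.

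That proof has two parts. First, long streaks (runs of consecutive duos) are chosen greedily, and the
loss is bounded. Second, local search is run on the remaining graph and analysed by distributing
credits. This involves bounding the balance of every streak of the optimum, splitting the streaks of
balance $-2$, and covering the remaining deficits with fractions of credits collected from components
of an auxiliary multigraph.

Our contribution is a proof of the same theorem that needs none of these steps. Two changes make this
possible. We bound the number of \emph{streaks} inserted by a local move, rather than the number of
duos, so long streaks need no separate treatment. We also build the auxiliary multigraph on the
\emph{gaps}, the duos of the optimum that our solution misses in both strings. The number of its
vertices minus the number of its edges is then exactly $|\OPT|-2|\ALG|$, the quantity to be bounded.
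As a by-product, the exponent of $n$ in the running time drops from the $16/\eps+O(1)$ stated
in~\cite{DGO} to $6/\eps+O(1)$.

Several ideas come from Dudek et al.: streaks and gaps (in slightly different forms), counting the two
endpoints of an edge separately, and turning endpoints into edges of a multigraph in which only the
tree components have a deficit. Local search for MPSM goes back to Boria et al.~\cite{Boria16}, and
passing from a Hall-type condition on small sets to a global bound is the approach of Hurkens and
Schrijver~\cite{HS} to set packing. The proof below uses no result of these papers.

\section{Preliminaries}\label{sec:prelim}

Let $X$ and $Y$ have length $n+1$, with $Y$ a permutation of $X$. A mapping is a bijection $\pi$ of
$\{1,\ldots,n+1\}$ such that $X[i]=Y[\pi(i)]$ for all $i$. It preserves the $i$-th duo of $X$ if
$\pi(i+1)=\pi(i)+1$. MPSM asks for a mapping that preserves the most duos.

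Following Boria et al.~\cite{Boria14}, we solve a more general problem. Let $G=(A\,\dot\cup\,B,E)$ be
any bipartite graph with sides $A=\{a_1,\ldots,a_n\}$ and $B=\{b_1,\ldots,b_n\}$, each drawn from
left to right. A matching is \emph{consecutive} if every two of its edges $\pair{a_i}{b_j}$ and
$\pair{a_{i'}}{b_{j'}}$ satisfy
\[
i'=i+1 \iff j'=j+1 .
\]
The Maximum Consecutive Bipartite Matching problem (MCBM) asks for a largest such matching.

To reduce MPSM to MCBM, join $a_i$ to $b_j$ whenever $X[i]X[i+1]=Y[j]Y[j+1]$. For any mapping $\pi$,
the edges $\pair{a_i}{b_{\pi(i)}}$ of the preserved duos form a consecutive matching. Conversely, given
a consecutive matching $M$, put $\pi(i)=j$ and $\pi(i+1)=j+1$ for each $\pair{a_i}{b_j}\in M$. A
position $p$ of $X$ is assigned only by the edges ending in $a_{p-1}$ and $a_p$, and these agree
because $M$ is consecutive. By symmetry, no position of $Y$ has two preimages. The unassigned letters
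of $X$ and of $Y$ form the same multiset, so $\pi$ extends to a mapping, which preserves at least
$|M|$ duos.

\paragraph{Definitions.}
A \emph{streak} is a nonempty subset of $E$ of the form $\{\pair{a_{p+i}}{b_{q+i}} : i=1,\ldots,k\}$.
Unlike in~\cite{DGO}, it need not be maximal. A node is \emph{close} to a set of edges $S$ if it is
an endpoint of an edge of $S$, or lies immediately to the left or right of one. An edge
\emph{overlaps} $S$ if one of its endpoints is close to $S$. In particular, every edge of $S$
overlaps $S$. Note that if two distinct edges of a consecutive matching overlap each other, then they
form a streak.

\section{Local Search Algorithm}

Fix an integer $t\ge 1$. The algorithm repeatedly inserts up to $t$ streaks and discards the edges
that overlap them, provided that it gains by doing so. See Algorithm~\ref{alg:streaks}.

\begin{algorithm}[H]
\begin{algorithmic}[1]
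  \Function{StreakImprovements}{$t$}
  \State $\ALG:=\emptyset$
  \While{some consecutive matching $S$ is a union of at most $t$ streaks
  \Statex \hspace{5.5em} and fewer than $|S|$ edges of $\ALG$ overlap $S$}
    \State $\ALG:=\{e\in\ALG : e \text{ does not overlap } S\}\cup S$
  \EndWhile
  \State \Return $\ALG$
  \EndFunction
\end{algorithmic}
\caption{Inserting a bounded number of streaks.}
\label{alg:streaks}
\end{algorithm}

The edges kept in an iteration have no endpoint close to $S$, so together with $S$ they form a
consecutive matching, and it is larger than the previous one. Hence the algorithm stops after at most
$n$ iterations.

From now on $\ALG$ is the returned solution, $U$ is the set of its $2|\ALG|$ endpoints, and $\OPT$ is
an optimal solution. Every subset $S$ of $\OPT$ is a consecutive matching, and every edge of $\ALG$
that overlaps $S$ has an endpoint close to $S$. The stopping condition therefore gives the only
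property of $\ALG$ that we need:
\begin{equation}\label{eq:local}
\text{if $S\subseteq\OPT$ is a union of at most $t$ streaks, then at least $|S|$ nodes of $U$ are close to $S$.}
\end{equation}

\section{\texorpdfstring{$(2+\eps)$}{(2+eps)}-approximation}

We want to show that $|\OPT|\le(2+2/t)\,|\ALG|$.

\paragraph{Gaps and spare nodes.}
Call an edge of $\OPT$ a \emph{gap} if it has no endpoint in $U$. For every other edge of $\OPT$,
choose one of its endpoints that lies in $U$ and call it the \emph{anchor} of the edge. The remaining
nodes of $U$ are \emph{spare}. Let $\gamma$ be the number of gaps and $\sigma$ the number of spare
nodes. The number of anchors equals both $|\OPT|-\gamma$ and $2|\ALG|-\sigma$, so
\begin{equation}\label{eq:count}
|\OPT|-2|\ALG|=\gamma-\sigma .
\end{equation}
If there are no gaps then we are done, so assume that $\gamma>0$.

\paragraph{Analysis of the gaps.}
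Let $H$ be the multigraph with one vertex for each gap and one edge for each spare node $v$, defined
as follows. On the side of $G$ containing $v$, find the nearest endpoint of a gap to the left of $v$
and the nearest one to the right, and join these two gaps. If only one of them exists, put a loop on
it. See Figure~\ref{fig:gaps}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.2cm,y=1.2cm]
  \fill[black!10,rounded corners] (2.65,-0.25) rectangle (6.35,1.25);
  \foreach \x in {3,5,6} \draw[thick] (\x,0)--(\x,1);
  \foreach \x in {1,4,7} \draw[thick,dashed] (\x,0)--(\x,1);
  \foreach \x in {1,4,5,7} \draw[fill=white] (\x,0) circle (2.5pt);
  \foreach \x in {1,2,3,4,7} \draw[fill=white] (\x,1) circle (2.5pt);
  \fill (3,0) circle (2.8pt);
  \fill (6,0) circle (2.8pt);
  \fill (5,1) circle (2.8pt);
  \fill (1.92,-0.08) rectangle (2.08,0.08);
  \fill (5.92,0.92) rectangle (6.08,1.08);
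  \node[left] at (1,0.5) {$g'$};
  \node[left] at (4,0.5) {$g$};
  \node[right] at (7,0.5) {$g''$};
  \node at (2,-0.45) {$u$};
  \node at (6,1.45) {$v$};
  \node at (4.5,-0.5) {$s_g$};
\end{tikzpicture}
\caption{A fragment of $\OPT$ with dashed gaps. Black discs are anchors and squares are spare nodes.
In $H$, node $u$ joins $g'$ to $g$, and node $v$ joins $g$ to $g''$. The shaded streak $s_g$ is used in
the proof of Lemma~\ref{le:small}.}
\label{fig:gaps}
\end{figure}

\begin{lemma}\label{le:small}
A connected component of $H$ with $w\le t$ vertices has at least $w$ edges.
\end{lemma}

\begin{proof}
For each gap $g$ of the component, let $s_g$ be the longest streak in $\OPT$ that contains $g$ and no
other gap. Let $S$ be the union of these $w$ streaks. Consider a node $v\in U$ that is close to $S$,
say to $s_g$.
\begin{enumerate}
\item Suppose that $v$ is the anchor of an edge $e$. Then $e$ overlaps $s_g$, and as $\OPT$ is
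consecutive, $s_g\cup\{e\}$ is a streak. Since $e$ is not a gap, the maximality of $s_g$ gives
$e\in s_g$. So $v$ is the anchor of one of the $|S|-w$ edges of $S$ that are not gaps.
\item Suppose that $v$ is spare. All nodes strictly between $v$ and the endpoint of $g$ on its side
are endpoints of edges of $s_g\setminus\{g\}$, so none of them is an endpoint of a gap. Thus the edge
of $H$ created for $v$ is incident to $g$ and belongs to the component.
\end{enumerate}
By~\eqref{eq:local} there are at least $|S|$ such nodes $v$. At most $|S|-w$ of them are anchors, so
at least $w$ are spare, and each of those gives its own edge of the component.
\end{proof}

There are at most $\gamma/(t+1)$ components with more than $t$ vertices. Being connected, each of them
has at least as many edges as vertices minus one. Summing over all components and
using~\eqref{eq:count}, we get
\[
|\OPT|-2|\ALG|=\gamma-\sigma\le\frac{\gamma}{t+1}\le\frac{|\OPT|}{t+1},
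\]
which rearranges to $|\OPT|\le(2+2/t)\,|\ALG|$.

\paragraph{Running time.}
A streak is determined by its first edge and its length, so there are at most $n^3$ streaks. To look
for $S$, we try all of the at most $n^{3t}$ sequences of $t$ streaks, allowing repetitions. With arrays
indexed by nodes, it takes $O(tn)$ time to form the union of a sequence, test whether it is a
consecutive matching, and count the edges of $\ALG$ that overlap it. There are at most $n+1$ searches,
so the total time is $O(t\,n^{3t+2})$. Taking $t=\lceil 2/\eps\rceil$ completes the proof of the
theorem, and the reduction from Section~\ref{sec:prelim} gives the corollary.

\begin{theorem}
For every integer $t\ge1$, \textsc{StreakImprovements}$(t)$ is a $(2+2/t)$-approximation for MCBM and
runs in $O(t\,n^{3t+2})$ time. In particular, for every $\eps>0$, MCBM can be approximated within
$2+\eps$ in $n^{O(1/\eps)}$ time.
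\end{theorem}

\begin{corollary}
For every $\eps>0$, MPSM can be approximated within $2+\eps$ in $n^{O(1/\eps)}$ time.
\end{corollary}

\paragraph{Remark.}
The same argument shows that the greedy phase can be deleted from the algorithm of Dudek et al.
Their local search inserts at most $t$ \emph{edges} at a time, so when run on all of $G$ it
guarantees the conclusion of~\eqref{eq:local} whenever $S\subseteq\OPT$ and $|S|\le t$. By the proof of
Lemma~\ref{le:small}, a component of $H$ with fewer edges than vertices then has $|S|>t$. An edge of
$\OPT$ lies in at most two of the streaks $s_g$, so there are at most $2|\OPT|/(t+1)$ such components.
For $t\ge2$ this gives the ratio $2+4/(t-1)$, which is at most $2+\eps$ for their choice
$t=\lceil4/\eps\rceil+1$.

\end{document}
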